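\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Structure-Adaptive Manifold Estimation:\\
A Short Proof and the Exact Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puchkin and Spokoiny bound the errors with which their algorithm SAME recovers
the points and tangent spaces of a manifold from a noisy sample. We give a short
proof of these bounds. It compares the weights of the algorithm, one at a time,
with weights that involve neither the noise nor the estimated tangent spaces,
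and its only probabilistic tool is Bernstein's inequality. We do not prove the
theorem in its published generality, because it is false in that generality,
already for a circle with radial noise. We prove it whenever the final bandwidth
is at least of order $M\vee(M^2b)^{1/3}$, where $M$ bounds the noise and $b$
controls its tangent part. This restriction is necessary: below that order, no
estimator attains the stated accuracy uniformly over the model.
\end{abstract}

\section{Introduction}

We study the recovery of a $d$-dimensional manifold $\M^*\subset\R^D$ of reach
at least $\varkappa$ from independent copies $Y_1,\dots,Y_n$ of
\[
  Y=X+\eps,\qquad X\in\M^*.
\]
If the noise is very small, local PCA and local polynomials attain the noiseless
rates \citep{al18,al19}. Results for larger noise usually prescribe its law,
which is taken to be uniform \citep{gppvw12,as21} or Gaussian
\citep{ysly23,ly26}. \citet{ps22} assume only that the noise is centered, that
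its norm is at most $M$, and that its tangent part has norm at most
$Mb/\varkappa$. Their algorithm, SAME, alternates between local averaging and
local PCA while a bandwidth decreases from $h_0$ to $h_K$. Their main result,
Theorem~1, bounds the errors of the resulting estimates $\widehat X_i$ of $X_i$
and $\widehat\Pi_i$ of the tangent projectors $\Pi(X_i)$.

We know of no argument for that theorem besides the original one. It takes seven
lemmas and two propositions, proved in six appendices. It uses VC classes and
Talagrand's inequality, second-order expansions of the weights, integration in
exponential coordinates, a net argument for a spectral gap, and the Davis--Kahan
theorem. The proof below uses none of these. It relies on Bernstein's inequality
and two standard inequalities for the reach, and on no result of \citet{ps22}.

The statement needs a correction. Put
\[
  \ell=M\vee(M^2b)^{1/3}.
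\]
If $h_K\gtrsim\ell$, in addition to the published hypotheses, we prove that with
high probability
\begin{equation}
  \tag{Theorem \ref{th1}}
  \max_i\|\widehat X_i-X_i\|\lesssim\frac{Mb+h_K^2}{\varkappa}
  +\sqrt{\frac{h_K^2\log n}{nh_K^d}},
  \qquad
  \max_i\|\widehat\Pi_i-\Pi(X_i)\|\lesssim\frac{h_K}{\varkappa},
\end{equation}
and that the associated manifold estimate has Hausdorff error
\begin{equation}
  \tag{Theorem \ref{th2}}
  d_H(\widehat\M,\M^*)\lesssim h_K^2/\varkappa .
\end{equation}
These are the published bounds, with the ambient dimension removed. The
published hypotheses also allow $h_K=o(\ell)$, and there the theorem is false.
Proposition~\ref{circle} refutes it on a fixed circle. Theorem~\ref{th3} shows
that the law of $Y$ does not determine the tangent spaces to better than order
$\ell/\varkappa$. Our proof therefore covers exactly the range of parameters in
which the published theorem is true (Corollary~\ref{iff}).

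The simplification comes from one observation. Each weight of the algorithm is
close to the oracle weight $\exp(-\|\Pi(X_i)(X_j-X_i)\|^2/h^2)$, and this is a
deterministic fact, valid for every sufficiently accurate projector. Oracle
weights produce sums of independent terms, so no uniform concentration over
projectors is needed. Bounding the differences of the weights by their absolute
values gives up all cancellation, but Theorem~\ref{th3} shows that the threshold
$\ell$ obtained in this way is the right one.

Several ingredients come from earlier work. The induction over bandwidths, with
the normal error tracked separately, is that of \citet{ps22}, and comparison
with ideal weights is a theme of structural adaptation \citep{hjps01}. We treat
PCA as a least squares problem, as \citet{al19} do. The chart in
Lemma~\ref{chart} is standard; see \citet{nsw08}. A curvature bias of the order
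of the squared noise level is known from \citet{hs89} and, for kernel averages
under Gaussian noise, from \citet{ly26}. Theorem~\ref{th3} follows the idea of
\citet{ds96a,ds96b}, who found oscillating principal curves of an annulus by
solving a differential equation. It strengthens the lower bound
$M^2b^2/\varkappa^3$ that \citet{ps22} derived from two indistinguishable
spheres.

Sections~\ref{sec_model} and~\ref{sec_alg} recall the model, the algorithm and
the published statement. Section~\ref{sec_ex} contains the counterexample. The
results are stated in Section~\ref{sec_th} and proved in
Section~\ref{sec_proofs}, with the proofs of the lemmas in the appendices.

\section{Model Assumptions}
\label{sec_model}

Let $\Pi(x)$ be the orthogonal projector onto the tangent space $T_x\M^*$, and
let $\Pi(x)^\perp=I-\Pi(x)$. Matrices carry the spectral norm. We write
$f\lesssim g$ if $f\le Cg$ for a constant $C$ independent of $n$. The model of
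\citet{ps22} is the following.
\begin{itemize}
\item[(A1)] $\M^*$ is a compact connected $C^2$ submanifold of dimension $d<D$
without boundary. It lies in the ball $B(0,R)$ and has reach at least
$\varkappa$.
\item[(A2)] $X$ has a density $p$ on $\M^*$ with $0<p_0\le p\le p_1$ and
$|p(x)-p(y)|\le L\|x-y\|/\varkappa$.
\item[(A3)] $\E(\eps\,|\,X)=0$, $\|\eps\|\le M<\varkappa$ and
$\|\Pi(X)\eps\|\le Mb/\varkappa$, where $0\le b\le\varkappa$.
\end{itemize}
The parameters $M$ and $b$ may depend on $n$. Set
\[
  h_*(D)=\Big(\frac{D\log n}{n}\Big)^{1/d}\vee
  \Big(\frac{DM^2\varkappa^2\log n}{n}\Big)^{1/(d+4)},
  \qquad h_*=h_*(1).
\]
The published theorem also assumes that, for some constants $A$ and $\alpha$,
\begin{itemize}
\item[(A4)] $M\le An^{-2/(3d+8)}$ and $M^3b^2\le\alpha\varkappa\,h_*(D)^4$.
\end{itemize}

We use two consequences of (A1). For all $x,y\in\M^*$,
\begin{equation}
  \label{reach}
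  \|\Pi(x)^\perp(y-x)\|\le\frac{\|y-x\|^2}{2\varkappa},
  \qquad
  \|\Pi(x)-\Pi(y)\|\le\frac{\|y-x\|}{\varkappa}.
\end{equation}
The first inequality is equivalent to the reach being at least $\varkappa$
\citep[Theorem 4.18]{f59}. The second follows from the bound
$\sin(\phi/2)\le\|y-x\|/(2\varkappa)$ of \citet{blw19} on the angle $\phi$
between the two tangent spaces.

\section{The Structure-adaptive Manifold Estimator (SAME)}
\label{sec_alg}

The algorithm takes initial projectors $\widehat\Pi_i^{(0)}$ and parameters
$h_0,\tau,a,\gamma,K$. For $k=0,\dots,K$ it sets $h_k=a^{-k}h_0$ and performs
two steps for every $i$.
\begin{enumerate}
\item \emph{Averaging.} Compute
$\widehat X_i^{(k)}=\sum_jw_{ij}Y_j\big/\sum_jw_{ij}$, where
\[
  w_{ij}=\exp\big(-\|\widehat\Pi_i^{(k)}(Y_j-Y_i)\|^2/h_k^2\big)\,
  \mathbf 1(\|Y_j-Y_i\|\le\tau).
\]
\item \emph{PCA} (if $k<K$). With $Z_j=\widehat X_j^{(k)}-\widehat X_i^{(k)}$,
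let $\widehat\Pi_i^{(k+1)}$ be the projector onto $d$ leading eigenvectors of
$\sum_jZ_jZ_j^T\,\mathbf 1(\|Z_j\|\le\gamma h_k)$.
\end{enumerate}
The outputs are $\widehat X_i=\widehat X_i^{(K)}$,
$\widehat\Pi_i=\widehat\Pi_i^{(K)}$ and
\[
  \widehat\M=\{\widehat X_i+h_K\widehat\Pi_iu:\ 1\le i\le n,\ \|u\|\le1\}.
\]
We keep the published tuning, in which $C_0$ and $\Delta$ are positive
constants.
\begin{itemize}
\item[(T)] $h_0=C_0/\log n$, $\tau=2C_0/\sqrt{\log n}$ and $a\in(1,2]$. The
initial projectors, which may depend on the sample, satisfy
$\max_i\|\widehat\Pi_i^{(0)}-\Pi(X_i)\|\le\Delta h_0/\varkappa$ with probability
at least $1-1/n$.
\end{itemize}

Theorem~1 of \citet{ps22} assumes (A1)--(A4), (T), and $h_K\ge C_*h_*(D)$ with a
large constant $C_*$. It asserts that for a suitable $\gamma$ and large $n$,
with probability at least $1-(5K+4)/n$,
\begin{align}
  \max_i\|\widehat X_i-X_i\|
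  &\lesssim\frac{Mb\vee Mh_K\vee h_K^2}{\varkappa}
  +\sqrt{\frac{D(h_K^2\vee M^2)\log n}{nh_K^d}},\tag{C1}\label{c1}\\
  \max_i\|\widehat\Pi_i-\Pi(X_i)\|&\lesssim h_K/\varkappa.\tag{C2}\label{c2}
\end{align}
Their Theorem~2 adds that, with probability at least $1-(5K+5)/n$,
\begin{equation}
  d_H(\widehat\M,\M^*)\lesssim
  \frac{h_K^2}{\varkappa}\vee\frac{M^2b^2}{\varkappa^3}.\tag{C3}\label{c3}
\end{equation}
We have written these bounds in an equivalent, shorter form. Their factors
$\Phi\ge0$ and $\Psi\ge1$ are bounded under (A4), and their square-root terms in
\eqref{c2} and \eqref{c3} are dominated by the terms shown when $h_K\ge h_*(D)$.

\section{A Counterexample}
\label{sec_ex}

Let $X$ be uniform on the unit circle in $\R^2$ and let $\eps=\sigma MX$, where
$\sigma$ is an independent fair sign. Take $M=n^{-1/5}$ and
$h_K\asymp n^{-1/4}$. Then (A1)--(A4) hold with $\varkappa=1$ and $b=0$, and
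$h_*(2)\asymp n^{-7/25}(\log n)^{1/5}=o(h_K)$. The right-hand side of \eqref{c1}
is $O(n^{-9/20})=o(M^2)$.

A thin radial strip cuts the circles of radii $1\pm M$ in angles proportional to
$1/(1\pm M)$. The average over the strip therefore lies at the harmonic mean of
the radii, which is $1-M^2$. The next result makes this precise and shows that
\eqref{c1} and \eqref{c2} cannot both hold.

\begin{proposition}
\label{circle}
In this example, assume (T) and fix $C>0$. For any choice of $\gamma$, on an
event of probability tending to one,
\[
  \|\widehat\Pi_1-\Pi(X_1)\|\le Ch_K
  \quad\text{implies}\quad
  \|\widehat X_1-X_1\|\ge M^2/2 .
\]
\end{proposition}

The faulty step in \citet{ps22} is in Appendix~E.3. A cancellation bound for a
fixed direction is applied there to the direction of a vector $v_{ij}$ that
depends on the integration variable $X_j$. In our example, for the normal
component of the bias, $v_{ij}$ is close to $-2M^2\Pi(X_i)(X_j-X_i)$, so the
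leading term of the integrand has constant sign.

\section{Theoretical Properties of SAME}
\label{sec_th}

\begin{theorem}
\label{th1}
Assume (A1)--(A3) and (T), and let $\alpha>0$. There are a constant $C_*$,
depending only on $d,p_0,p_1,L$, and a constant $\gamma$, depending also on
$\alpha$, with the following property. If $n$ is large enough and
\begin{equation}
  \label{cond}
  h_K\ge C_*h_*,\qquad M^3b^2\le\alpha\varkappa h_K^4,\qquad M\le\alpha h_K,
\end{equation}
then, with probability at least $1-(K+2)/n$,
\begin{align*}
  \max_i\|\widehat X_i-X_i\|
  &\lesssim\frac{Mb+h_K^2}{\varkappa}+\sqrt{\frac{h_K^2\log n}{nh_K^d}},\\
  \max_i\|\widehat\Pi_i-\Pi(X_i)\|
  &\lesssim\frac{h_K}{\varkappa}\Big(1+\frac{M^2b}{h_K^3}\Big).
\end{align*}
The hidden constants depend only on $d,p_0,p_1,L,\alpha,\Delta$. The threshold
for $n$ depends on these and on $C_0,\varkappa$.
\end{theorem}

The first two conditions in \eqref{cond} follow from the published hypotheses.
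The third condition and the term $M^2b/h_K^3$ make up the correction.

\begin{theorem}
\label{th2}
Under the conditions of Theorem~\ref{th1}, with probability at least
$1-(K+3)/n$,
\[
  d_H(\widehat\M,\M^*)\lesssim
  \frac{h_K^2}{\varkappa}\Big(1+\frac{M^2b}{h_K^3}\Big).
\]
\end{theorem}

All noise levels allowed by (A4) remain covered, provided that the iterations
stop in time. Indeed, the choice $h_K\asymp h_*\vee\ell$ satisfies \eqref{cond},
because $M^3b^2\le\ell^{9/2}b^{1/2}\le\varkappa\ell^4$. It is available whenever
$\ell\le h_0$, and it gives
\[
  d_H(\widehat\M,\M^*)\lesssim\frac1\varkappa\bigg[
  \Big(\frac{\log n}{n}\Big)^{\frac2d}\vee
  \Big(\frac{M^2\varkappa^2\log n}{n}\Big)^{\frac2{d+4}}\vee
  M^2\vee(M^2b)^{\frac23}\bigg].
\]
The last two terms are absent from the published rate. No estimator can avoid
them.

\begin{theorem}
\label{th3}
Let $1\le d<D$ and $\varkappa>0$. There are an absolute constant $c_1>0$ and
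constants $R,p_0,p_1,L$, depending only on $d$ and $\varkappa$, such that the
following holds for all $0<M\le c_1\varkappa$ and $0\le b\le\varkappa$. Some
random vector has two representations
\[
  Y=X+\eps=X^\circ+\eps^\circ,
\]
both satisfying (A1)--(A3), with manifolds $\M,\M^\circ$ and tangent projectors
$\Pi,\Pi^\circ$, for which
\[
  \p\Big(\operatorname{dist}(X,\M^\circ)\ge\frac{c_1\ell^2}{\varkappa}
  \ \text{ and }\
  \|\Pi(X)-\Pi^\circ(X^\circ)\|\ge\frac{c_1\ell}{\varkappa}\Big)\ge\frac1{26}.
\]
Moreover, $X^\circ$ is a function of $Y$, and
$\|\Pi(X)-\Pi^\circ(X^\circ)\|\lesssim\ell/\varkappa$ almost surely.
\end{theorem}

\begin{corollary}
\label{iff}
Fix $a$, and let the sequences $M$, $b$, $h_K$ satisfy (A4) and
$h_K\ge C_*h_*(D)$. If $\ell\lesssim h_K$, then \eqref{c1}--\eqref{c3} hold with
the published probabilities, uniformly over all models and initializations
satisfying (A1)--(A3) and (T). Conversely, if $R,p_1,L,1/p_0$ are large enough
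and either \eqref{c2} or \eqref{c3} holds uniformly, then $\ell\lesssim h_K$.
\end{corollary}

\section{Proofs}
\label{sec_proofs}

\subsection{Proof of Theorem \ref{th1}}

Put $N_h=np_0h^d$ and $s_h=(\log n/N_h)^{1/2}$. Dividing all lengths by
$\varkappa$ does not change $N_h$, $p_1/p_0$ or $L/p_0$, so we assume
$\varkappa=1$. By \eqref{cond} and $b\le1$, every $h\ge h_K$ satisfies
\begin{equation}
  \label{small}
  s_h\le c_*,\qquad Ms_h\le h^2,\qquad M\le\alpha h,\qquad
  Mb/h\le(\alpha h)^{1/3},
\end{equation}
where $c_*$ is as small as we wish if $C_*$ is large. In
Lemmas~\ref{chart}--\ref{pca}, hidden constants and the meaning of ``small
enough'' depend only on $d$, $p_1/p_0$ and $L/p_0$, and $n$ is assumed large.
Write
\[
  \Pi_i=\Pi(X_i),\quad U_{ij}=\Pi_i(X_j-X_i),\quad
  \bar w_{ij}=e^{-\|U_{ij}\|^2/h^2},\quad
  I_i=\{j:\|X_j-X_i\|<1/4\}.
\]

The first lemma says that the tangent coordinates $U_{ij}$ have a nearly
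constant density.

\begin{lemma}
\label{chart}
Let $x\in\M^*$, $W=\{y\in\M^*:\|y-x\|<1/4\}$ and $\pi(y)=\Pi(x)(y-x)$. Then
$\|\pi(y)\|\ge\|y-x\|/2$ on $W$, and $\pi(W)$ contains every $u\in T_x\M^*$ with
$\|u\|<1/8$. The measure $\p(X\in W,\ \pi(X)\in\cdot)$ has a density $q$ on
$T_x\M^*$. It satisfies $q\ge p_0$ on $\pi(W)$, and
\[
  q(u)\lesssim p_0,\qquad |q(u)-p(x)|\lesssim p_0\|u\|
  \qquad\text{for all }u\in T_x\M^*.
\]
\end{lemma}

The second lemma is the only probabilistic step. It does not involve the
algorithm.

\begin{lemma}
\label{sums}
Fix $h$ with $h+s_h$ small enough. With probability at least $1-n^{-2}$, the
following hold for all $i$, with sums over $j\in I_i$:
\begin{gather*}
  \text{\rm(a) }\sum\bar w_{ij}\gtrsim N_h,\qquad
  \text{\rm(b) }\sum e^{-\|U_{ij}\|/h}\lesssim N_h,\\
  \text{\rm(c) }\Big\|\sum\bar w_{ij}U_{ij}\Big\|\lesssim N_h\,h(h+s_h),\qquad
  \text{\rm(d) }\Big\|\sum\bar w_{ij}\eps_j\Big\|\lesssim N_h\,Ms_h,\\
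  \text{\rm(e) }\sum U_{ij}U_{ij}^T\,\mathbf 1(\|U_{ij}\|\le h/4)
  \succeq c_dN_h\,h^2\,\Pi_i,
\end{gather*}
where $c_d>0$ depends only on $d$.
\end{lemma}

The two steps of the algorithm are now handled deterministically.

\begin{lemma}
\label{avg}
Let $h=h_k$ and suppose that (a)--(d) hold at bandwidth $h$. Suppose that
$\|\widehat\Pi_i^{(k)}-\Pi_i\|\le\theta$ and that
$\delta=(1+\alpha)(\theta+h)+Mb/h$ is small enough. Then
\[
  \|\widehat X_i^{(k)}-X_i\|\lesssim(h+M)\delta+hs_h,
  \qquad
  \|\Pi_i^\perp(\widehat X_i^{(k)}-X_i)\|\lesssim h^2+M\delta .
\]
\end{lemma}

\begin{lemma}
\label{pca}
Let $h=h_k$ and $\rho=\gamma h$, with $1/\gamma$ small enough, and suppose that
(b) and (e) hold at bandwidth $\rho$. If $\|\widehat X_j^{(k)}-X_j\|\le h/2$ and
$\|\Pi_j^\perp(\widehat X_j^{(k)}-X_j)\|\le\nu$ for all $j$, then
\[
  \max_i\|\widehat\Pi_i^{(k+1)}-\Pi_i\|\lesssim\rho+\nu/\rho .
\]
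\end{lemma}

Work on the event where the bound in (T) holds and (a)--(e) hold at the
bandwidths $h_0,\dots,h_K$ and $\gamma h_0,\dots,\gamma h_{K-1}$. Its
probability is at least $1-1/n-(2K+1)/n^2\ge1-(K+2)/n$. Put
$\omega_k=h_k+M^2b/h_k^2$ and note that $\omega_k\le2\omega_{k+1}$. We prove by
induction that
\begin{equation}
  \label{ind}
  \max_i\|\widehat\Pi_i^{(k)}-\Pi_i\|\le\Lambda\omega_k,
\end{equation}
with a constant $\Lambda\ge\Delta\vee1$ chosen below. For $k=0$ this follows
from (T).

Assume \eqref{ind} and apply Lemma~\ref{avg} with $\theta=\Lambda\omega_k$. By
\eqref{small},
\[
  \delta\le2(1+\alpha)\Lambda\omega_k+Mb/h_k=O(h_0^{1/3}),
\]
which tends to zero uniformly in $k$. Since $M\le\alpha h_k$ and $c_*$ is small,
for large $n$ we get
\begin{equation}
  \label{points}
  \|\widehat X_i^{(k)}-X_i\|\le h_k/2,
  \qquad
  \|\Pi_i^\perp(\widehat X_i^{(k)}-X_i)\|\le C_1\Lambda h_k\omega_k
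  \qquad\text{for all }i.
\end{equation}
If $k<K$, Lemma~\ref{pca} then gives
\[
  \max_i\|\widehat\Pi_i^{(k+1)}-\Pi_i\|
  \le C_2(\gamma+\Lambda/\gamma)\,\omega_{k+1}.
\]
The constants $C_1,C_2$ depend only on $d,p_1/p_0,L/p_0,\alpha$. Fix
$\gamma\ge2C_2$ large enough for Lemma~\ref{pca}, and then
$\Lambda\ge2C_2\gamma$. This closes the induction.

For $k=K$, \eqref{ind} is the second bound of the theorem. The first bound
follows from Lemma~\ref{avg}, because $M\le\alpha h_K$ and
\[
  h_K\delta\le2(1+\alpha)\Lambda\,(h_K^2+\alpha Mb)+Mb.\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{th2}}

Keep $\varkappa=1$ and the event above. Put $h=h_K$, $\theta=\Lambda\omega_K$
and $\nu=C_1h\theta$. By Lemma~\ref{chart}, a ball of radius $h/8$ centered on
$\M^*$ has probability $\gtrsim p_0h^d=N_h/n$. As $c_*$ is small, a maximal
$h/4$-separated subset of $\M^*$ has at most $n$ points, and the ball of radius
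$h/8$ around any one of them contains no $X_i$ with probability at most
$n^{-2}$. So, outside an event of probability $1/n$, every $x\in\M^*$ is within
$h/2$ of some $X_i$.

For such $x$ and $i$, \eqref{points} gives $\|x-\widehat X_i\|\le h$. Hence
$\widehat X_i+\widehat\Pi_i(x-\widehat X_i)\in\widehat\M$, and by \eqref{reach},
\eqref{ind} and \eqref{points},
\[
  \operatorname{dist}(x,\widehat\M)\le\|(I-\widehat\Pi_i)(x-\widehat X_i)\|
  \le h\theta+h^2/8+\nu .
\]
Conversely, let $z=\widehat X_i+h\widehat\Pi_iu$ with $\|u\|\le1$. Then
$\|z-X_i\|\le3h/2$. Lemma~\ref{chart} provides $y\in\M^*$ with $\Pi_i(y-z)=0$
and $\|y-X_i\|\le3h$, so
\[
  \|z-y\|\le\|\Pi_i^\perp(z-X_i)\|+\|\Pi_i^\perp(y-X_i)\|
  \le\nu+h\theta+9h^2/2 .
\]
Both distances are $O(h\omega_K)$. \qed

\subsection{Proof of Theorem \ref{th3}}

Assume $\varkappa=1$, so that $M\le\ell$ and $\ell^3\le M^2$. Hidden constants
in this proof are absolute. We first construct two curves in $\R^2=\mathbb C$,
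using the following function.

\begin{lemma}
\label{ode}
For all small enough $\eta,\ell>0$ there are $\lambda\in[\ell/8,\ell/4]$ and a
smooth $2\pi$-periodic function $g$ such that
\begin{equation}
  \label{eq_ode}
  (\lambda^2+\sin^2g)\,g''+(1+g'^2)\sin g\cos g=0
\end{equation}
and $|g^{(k)}|\lesssim\eta\ell^{1-k}$ for $0\le k\le3$. On a set $G$ that fills
at least $1/13$ of the period, $g'\ge\eta/3$ and $|g''|\gtrsim\eta/\ell$.
\end{lemma}

Take $\eta=c\ell^2/M\le cM^{1/3}$, where $c$ is a small absolute constant. Let
$m=\lambda/\sqrt{1+\lambda^2}$ if $b\le M$, and $m=M/4$ otherwise. In both cases
$M/9\le m\le M/4$. Let $T$ be uniform on $\R/2\pi\mathbb Z$, let
$\p(\sigma=\pm1\,|\,T)=(1\pm g'(T))/2$, and put
\[
  y_\pm(t)=(1\pm m)e^{\ii(t\pm g(t))},\qquad
  Y=y_\sigma(T),\qquad X^\circ=Y/|Y|,\qquad X=\E(Y\,|\,T).
\]
The substitution $t\mapsto t\pm g(t)$ has Jacobian $1\pm g'$. Hence $X^\circ$ is
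uniform on the unit circle $\M^\circ$ and $\sigma$ is a fair sign independent of
it. The noise $\eps^\circ=\sigma mX^\circ$ is centered, normal to $\M^\circ$,
and of norm at most $M/4$.

\emph{The second curve.} We have $X=x(T)$, where
\[
  x=\tfrac12\sum_\pm(1\pm g')y_\pm=e^{\ii t}z,\qquad
  z=(1+mg')\cos g+\ii(m+g')\sin g .
\]
Since $m\eta\le c\ell^2$, $\eta^2\ell\le c^2\ell^2$ and $m\le\ell$,
Lemma~\ref{ode} gives
\begin{equation}
  \label{z}
  |(z-1)^{(k)}|\lesssim c\,\ell^{2-k},\qquad k=0,1,2.
\end{equation}
Thus $x$ is within $O(c)$ of $e^{\ii t}$ in $C^2$. For $|t-s|\le\pi$ it follows
that $|x(t)-x(s)|\ge(2/\pi-O(c))|t-s|$, and that $x(t)$ is within
$(1+O(c))|t-s|^2/2$ of the tangent line at $x(s)$. As $\pi^2/4<3$, Federer's
criterion in \eqref{reach} shows that $x$ traces an embedded curve $\M$ of reach
at least $1/3$. The density $1/(2\pi|x'|)$ of $X$ is bounded above and below and
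is Lipschitz on $\M$, with absolute constants.

\emph{The noise.} Since $x$ is injective, $\eps=Y-X$ is centered given $X$. Let
$v=(y_+-y_-)/2=e^{\ii t}(m\cos g+\ii\sin g)$. Then $\eps=(\sigma-g')v$. We have
$|v|\le m+|g|$ and $|g|\lesssim\eta\ell\le cM$, so $|\eps|\le M/3$. Direct
computation gives
\begin{gather}
  \label{xprime}
  x'=g''v+\tfrac12\sum_\pm(1\pm g')^2\,\ii y_\pm,\\
  \notag
  |v|^2=m^2+(1-m^2)\sin^2g,\qquad
  \langle\ii y_\pm,v\rangle=(1-m^2)\sin g\cos g .
\end{gather}
Together with \eqref{eq_ode}, these identities yield
\[
  \langle x',v\rangle=g''\,\big(m^2-(1-m^2)\lambda^2\big).
\]
This is zero if $b\le M$, and it is $O(\eta\ell)=O(cMb)$ if $b>M$. In both cases
the tangent part of $\eps$ has norm at most $Mb/3$ when $c$ is small. Fix such a
$c$.

\emph{Separation.} By \eqref{z} and $|g|\lesssim\ell$, the tangents at $X$ and
$X^\circ$ always make an angle $O(\ell)$. The event $\{\sigma=1,\ T\in G\}$ has
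probability at least $1/26$. On it,
$\langle v,X^\circ\rangle=m\cos^2g+\sin^2g\ge m$ and
$|\langle\ii y_\pm,X^\circ\rangle|\le2|g|$. Using \eqref{xprime} and the fact
that $\ell^2/M\le M^{1/3}$ is small, we get
\begin{align*}
  |\langle x',X^\circ\rangle|&\ge m|g''|-O(\eta\ell)\gtrsim M\eta/\ell=c\ell,\\
  |X|-1\ge\operatorname{Re}z-1&\ge mg'-O(\eta^2\ell^2)\gtrsim M\eta=c\ell^2 .
\end{align*}
Since $X^\circ$ is the unit normal to $\M^\circ$ at $X^\circ$, these are the two
required lower bounds. Dilation by the factor $3$ gives reach at least $1$ and
the noise bounds $M$ and $Mb$. This settles $d=1$.

\emph{Higher dimensions.} For $d\ge2$, translate the dilated picture by $(6,0)$
and apply the map $(\xi_1,\xi_2)\mapsto(\xi_1\Omega,\xi_2,0)\in\R^D$, where
$\Omega$ is independent and uniform on the unit sphere of $\R^d$. For a point
off the axis, its nearest points on a hypersurface of revolution lie in its own
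meridian half-plane. Hence the reach is still at least $1$ and the distance from
$X$ to $\M^\circ$ is unchanged. The new tangent directions are the same for both
manifolds and are orthogonal to the noise. The densities are multiplied by a
constant times $\xi_1^{1-d}$, with $2\le\xi_1\le10$. All the stated properties
are therefore preserved. \qed

\subsection{Proof of Corollary \ref{iff}}

If $\ell\lesssim h_K$, then \eqref{cond} holds for some constant $\alpha$, and
$M^2b\lesssim h_K^3$. Theorems~\ref{th1} and~\ref{th2} give
\eqref{c1}--\eqref{c3}.

For the converse, use the two models of Theorem~\ref{th3}. By (A4),
$\ell=o(h_0)$, so the initialization
$\widehat\Pi_i^{(0)}=\Pi^\circ(X_i^\circ)$ satisfies (T) in both. It is a
function of the data, so the algorithm has the same output in both. The event in
Theorem~\ref{th3} occurs for some $i$ with probability tending to one. The
published probabilities also tend to one, since $K=O(\log n)$. By the triangle
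inequality, \eqref{c2} forces $\ell\lesssim h_K$. Under (A4) we have
$M^2b^2\lesssim h_K^{8/3}$, so \eqref{c3} forces $\ell^2\lesssim h_K^2$ in the
same way. \qed

\appendix

\section{Proof of Lemma \ref{chart}}

For $y,y'$ in the closure of $W$, \eqref{reach} gives
\[
  \|\Pi(x)^\perp(y'-y)\|\le\big(\|y'-y\|/2+\|y-x\|\big)\|y'-y\|\le\|y'-y\|/2 .
\]
Hence $\|\pi(y')-\pi(y)\|\ge\|y'-y\|/2$. Also by \eqref{reach}, the singular
values of the differential of $\pi$ at $y$ lie in $[1-\|y-x\|,1]$. So $\pi$ is a
diffeomorphism of $W$ onto an open subset of $T_x\M^*$. By compactness, a
boundary point of $\pi(W)$ is the image of a point at distance $1/4$ from $x$,
and so has norm at least $1/8$. Thus $\pi(W)$ contains the open ball of that
radius.

On $\pi(W)$ we have $q(\pi(y))=p(y)/J(y)$, where the Jacobian satisfies
$(1-\|y-x\|)^d\le J(y)\le1$. The bounds on $q$ follow from (A2). Outside
$\pi(W)$ they hold because $q(u)=0$ and $\|u\|\ge1/8$. \qed

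\section{Proof of Lemma \ref{sums}}

We use Bernstein's inequality in a Hilbert space \citep[Section 3]{p94}. If the
$\xi_j$ are independent and centered, $\|\xi_j\|\le B$ and
$\sum\E\|\xi_j\|^2\le S^2$, then
\[
  \p\Big(\Big\|\sum\xi_j\Big\|\ge t\Big)\le
  2\exp\Big(-\frac{t^2}{2S^2+2Bt/3}\Big).
\]
Up to powers of $h$, the sums in (a), (b), (c) and (e) are
$\sum_{j\in I_i}f(U_{ij}/h)$, where $f(u)$ is respectively
\[
  e^{-\|u\|^2},\qquad e^{-\|u\|},\qquad e^{-\|u\|^2}u,\qquad
  uu^T\mathbf 1(\|u\|\le1/4).
\]
In the last case we use the Frobenius norm. Divide the sum in (d) by $M$. In all
five sums the $j$th term then has norm
$\lesssim e^{-\|U_{ij}\|/h}\,\mathbf 1(j\in I_i)$.

Given $(X_i,\eps_i)$, the terms with $j\ne i$ are independent. By
Lemma~\ref{chart}, their second moments add up to $O(N_h)$. The term $j=i$ is
$O(1)$. So, with probability at least $1-2n^{-4}$, a given sum is within
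$O(\sqrt{N_h\log n}+\log n)=O(N_hs_h)$ of the conditional mean of its terms with
$j\ne i$. A union bound over the $5n$ sums gives the stated probability.

In (d) this mean is zero by (A3). In the other cases Lemma~\ref{chart} shows
that it equals
\[
  (n-1)h^d\int f(u)\,q(hu)\,du=(n-1)h^dp(X_i)\int f(u)\,du+O(N_hh),
\]
with integrals over $T_{X_i}\M^*$. The last integral is a positive constant in
(a) and (b), zero in (c), and a positive multiple of $\Pi_i$ in (e). The error
in (e) is a symmetric matrix with range in $T_{X_i}\M^*$. Since $h+s_h$ is
small, all five claims follow. \qed

\section{Proof of Lemma \ref{avg}}

Fix $i$ and omit it from $w_{ij}$, $\bar w_{ij}$ and $U_{ij}$. Write
$P=\widehat\Pi_i^{(k)}$. For large $n$ we have $4M\le\tau$ and $\tau+2M<1/4$, so
$w_j=0$ unless $j\in I_i$. For $j\in I_i$ put $r_j=\|X_j-X_i\|$ and
$t_j=\|U_j\|/h$. Lemma~\ref{chart} gives $r_j\le2ht_j$. We claim that
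\begin{equation}
  \label{key}
  |w_j-\bar w_j|\lesssim\delta e^{-2t_j}.
\end{equation}

By (A3) and \eqref{reach}, $\|\Pi_i\eps_j\|\le Mb+Mr_j$. Therefore
\[
  \|P(Y_j-Y_i)-U_j\|\le\theta(r_j+2M)+Mr_j+2Mb\le2h\delta(1+t_j).
\]
So $t_j'=\|P(Y_j-Y_i)\|/h$ satisfies
$|t_j'-t_j|\le2\delta(1+t_j)\le(1+t_j)/2$. Every $\xi$ between $t_j$ and $t_j'$
is at least $(t_j-1)/2$, whence
$2\xi e^{-\xi^2}\lesssim e^{-6\xi}\lesssim e^{-3t_j}$. If $\|Y_j-Y_i\|\le\tau$,
then $w_j=e^{-t_j'^2}$, and \eqref{key} follows from the mean value theorem.

Otherwise $w_j=0$ and $r_j\ge\tau/2$. Since $\tau^2=4C_0h_0\ge4C_0h$, we get
$t_j\ge\tau/(4h)\ge\sqrt{C_0/(4h)}$. For large $n$ this gives
$e^{-t_j}\le h\le\delta$, so
$\bar w_j\lesssim e^{-3t_j}\le\delta e^{-2t_j}$. This proves \eqref{key}. In
particular, $w_j\lesssim e^{-2t_j}$.

By (a), (b) and \eqref{key}, $\sum w_j\gtrsim N_h$ when $\delta$ is small. Write
$Y_j-X_i=U_j+V_j+\eps_j$, where $V_j=\Pi_i^\perp(X_j-X_i)$ has norm at most
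$2h^2t_j^2$ by \eqref{reach}. Then (b)--(d) and \eqref{key} give
\[
  \frac{\|\sum w_jU_j\|}{\sum w_j}\lesssim h(h+s_h+\delta),\qquad
  \frac{\|\sum w_jV_j\|}{\sum w_j}\lesssim h^2,\qquad
  \frac{\|\sum w_j\eps_j\|}{\sum w_j}\lesssim M(s_h+\delta).
\]
Recall that $Ms_h\le h^2\le h\delta$. Adding the three bounds gives the first
claim. Adding the last two gives the second, because $\Pi_i^\perp U_j=0$. \qed

\section{Proof of Lemma \ref{pca}}

Fix $i$ and keep the notation $U_j$ and $r_j$. Let
$Z_j=\widehat X_j^{(k)}-\widehat X_i^{(k)}$ and $J=\{j:\|Z_j\|\le\rho\}$. The
vectors $E_j=X_j-X_i-Z_j$ have norm at most $h\le\rho/2$. Hence, for large $n$,
\[
  \{j\in I_i:\|U_j\|\le\rho/4\}\subset J\subset\{j:r_j\le2\rho\}\subset I_i .
\]
By (b), $|J|\lesssim N_\rho$. For $j\in J$, \eqref{reach} gives
\[
  \|\Pi_i^\perp Z_j\|\le r_j^2/2+r_jh/2+2\nu\lesssim\rho^2+\nu .
\]

Let $Q=I-\widehat\Pi_i^{(k+1)}$ and
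$\vartheta=\|\widehat\Pi_i^{(k+1)}-\Pi_i\|$. The two projectors have equal rank,
so $\vartheta=\|Q\Pi_i\|$. PCA minimizes the sum of squared residuals, so
\[
  \sum_{j\in J}\|QZ_j\|^2\le\sum_{j\in J}\|\Pi_i^\perp Z_j\|^2 .
\]
The identity $U_j=Z_j-\Pi_i^\perp Z_j+\Pi_iE_j$ gives
$\|QU_j\|\le\|QZ_j\|+\|\Pi_i^\perp Z_j\|+\vartheta h$. Combining these bounds
with (e), we obtain
\[
  N_\rho\,\rho^2\vartheta^2\lesssim\sum_{j\in J}\|QU_j\|^2
  \lesssim N_\rho\big((\rho^2+\nu)^2+\vartheta^2h^2\big).
\]
If $h/\rho=1/\gamma$ is small enough, the last term is absorbed by the left-hand
side. Thus $\vartheta\lesssim\rho+\nu/\rho$. \qed

\section{Proof of Proposition \ref{circle}}

Write $h=h_K$ and suppose that $\|\widehat\Pi_1-\Pi(X_1)\|\le Ch$. For large
$n$, $\widehat\Pi_1=vv^T$ with a unit vector $v$. Since $\Pi(X_1)Y_1=0$, we have
$|\langle v,Y_1\rangle|\le2Ch$.

Parametrize the circle of radius $\rho=1\pm M$ by the polar angle $t$. The
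weight $w(t)$ of its point $y$ equals $e^{-s^2/h^2}$, with
$s=\langle v,y-Y_1\rangle$, on the arc $\|y-Y_1\|\le\tau$, and it is zero
elsewhere. On this arc
\[
  |ds/dt|=\big(\rho^2-\langle v,y\rangle^2\big)^{1/2}
  =\rho\,\big(1+O(s^2+h^2)\big).
\]
The arc has half-length $\tau(1+o(1))$, and $s=O(Mh)$ at its midpoint. So $s$ is
monotone on the arc and its range contains $[-\tau/2,\tau/2]$. It follows that
$w$ has total variation at most $2$, and that
\[
  \int w(t)\,dt=\frac{\sqrt\pi\,h}{\rho}\,\big(1+O(h^2)\big).
\]

The empirical counterparts of the functions
$t\mapsto\p(\sigma=\pm1,\ \arg X\le t)=t/(4\pi)$ have uniform error
$O_\p(n^{-1/2})$ \citep{dkw56}. Integration by parts transfers this bound to all
functions of total variation at most $2$ with values in $[0,1]$ simultaneously,
so it does not matter that $w$ depends on the sample. Hence
$S_\pm=\sum_{j:\,\sigma_j=\pm1}w_{1j}$ satisfies
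\[
  S_\pm=\frac{nh}{4\sqrt\pi\,(1\pm M)}
  \Big(1+O(h^2)+O_\p(n^{-1/2}h^{-1})\Big).
\]
Both error terms are $o_\p(M)$. By the triangle inequality,
\[
  \|\widehat X_1\|\le1+M\,\frac{S_+-S_-}{S_++S_-}=1-M^2\big(1+o_\p(1)\big),
\]
while $\|X_1\|=1$. \qed

\section{Proof of Lemma \ref{ode}}

Let $\varphi$ solve
\[
  \varphi'=\frac1\lambda
  \Big(\frac{1-\lambda^2\eta^2\sin^2\varphi}{1+\eta^2\sin^2\varphi}\Big)^{1/2},
  \qquad\varphi(0)=0 .
\]
Then $\lambda\varphi'=1+O(\eta^2)$, and $\varphi(2\pi)$ is continuous in
$\lambda$. By the intermediate value theorem, $\varphi(2\pi)\in2\pi\mathbb Z$
for some $\lambda\in[\ell/8,\ell/4]$. For this $\lambda$ the function
$g=\arcsin(\lambda\eta\sin\varphi)$ is $2\pi$-periodic, and
\[
  g'=\frac{\eta\cos\varphi}{\sqrt{1+\eta^2\sin^2\varphi}},\qquad
  (1+g'^2)(\lambda^2+\sin^2g)=\lambda^2(1+\eta^2).
\]
Differentiating the second identity gives \eqref{eq_ode}, since the zeros of
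$g'$ are isolated. Clearly $|g|\lesssim\eta\ell$, and each differentiation of
the formula for $g'$ costs a factor $O(1/\lambda)$. This gives the bounds on
$g^{(k)}$. Finally, let $G$ be the set where $\varphi\in[\pi/6,\pi/3]$ modulo
$2\pi$. It fills a fraction $1/12+O(\eta^2)$ of the period. On $G$ we have
$g'\ge\eta/3$ and $\sin g\ge\lambda\eta/2$, so $|g''|\gtrsim\eta/\ell$ by
\eqref{eq_ode}. \qed

\begin{thebibliography}{99}

\bibitem[Aamari and Levrard(2018)]{al18}
E.~Aamari and C.~Levrard. Stability and minimax optimality of tangential
Delaunay complexes for manifold reconstruction. \emph{Discrete Comput. Geom.},
59:923--971, 2018.

\bibitem[Aamari and Levrard(2019)]{al19}
E.~Aamari and C.~Levrard. Nonasymptotic rates for manifold, tangent space and
curvature estimation. \emph{Ann. Statist.}, 47:177--204, 2019.

\bibitem[Aizenbud and Sober(2021)]{as21}
Y.~Aizenbud and B.~Sober. Non-parametric estimation of manifolds from noisy
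data. arXiv:2105.04754, 2021.

\bibitem[Boissonnat et~al.(2019)]{blw19}
J.-D. Boissonnat, A.~Lieutier, and M.~Wintraecken. The reach, metric distortion,
geodesic convexity and the variation of tangent spaces. \emph{J. Appl. Comput.
Topol.}, 3:29--58, 2019.

\bibitem[Duchamp and Stuetzle(1996a)]{ds96a}
T.~Duchamp and W.~Stuetzle. Extremal properties of principal curves in the
plane. \emph{Ann. Statist.}, 24:1511--1520, 1996.

\bibitem[Duchamp and Stuetzle(1996b)]{ds96b}
T.~Duchamp and W.~Stuetzle. Geometric properties of principal curves in the
plane. In \emph{Robust Statistics, Data Analysis, and Computer Intensive
Methods}. Springer, 1996.

\bibitem[Dvoretzky et~al.(1956)]{dkw56}
A.~Dvoretzky, J.~Kiefer, and J.~Wolfowitz. Asymptotic minimax character of the
sample distribution function and of the classical multinomial estimator.
\emph{Ann. Math. Statist.}, 27:642--669, 1956.

\bibitem[Federer(1959)]{f59}
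H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93:418--491,
1959.

\bibitem[Genovese et~al.(2012)]{gppvw12}
C.~Genovese, M.~Perone-Pacifico, I.~Verdinelli, and L.~Wasserman. Minimax
manifold estimation. \emph{J. Mach. Learn. Res.}, 13:1263--1291, 2012.

\bibitem[Hastie and Stuetzle(1989)]{hs89}
T.~Hastie and W.~Stuetzle. Principal curves. \emph{J. Amer. Statist. Assoc.},
84:502--516, 1989.

\bibitem[Hristache et~al.(2001)]{hjps01}
M.~Hristache, A.~Juditsky, J.~Polzehl, and V.~Spokoiny. Structure adaptive
approach for dimension reduction. \emph{Ann. Statist.}, 29:1537--1566, 2001.

\bibitem[Li and Yao(2026)]{ly26}
R.~Li and Z.~Yao. Curvature-driven manifold fitting under unbounded isotropic
noise. arXiv:2601.10133, 2026.

\bibitem[Niyogi et~al.(2008)]{nsw08}
P.~Niyogi, S.~Smale, and S.~Weinberger. Finding the homology of submanifolds
with high confidence from random samples. \emph{Discrete Comput. Geom.},
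39:419--441, 2008.

\bibitem[Pinelis(1994)]{p94}
I.~Pinelis. Optimum bounds for the distributions of martingales in Banach
spaces. \emph{Ann. Probab.}, 22:1679--1706, 1994.

\bibitem[Puchkin and Spokoiny(2022)]{ps22}
N.~Puchkin and V.~Spokoiny. Structure-adaptive manifold estimation. \emph{J.
Mach. Learn. Res.}, 23(40):1--62, 2022. arXiv:1906.05014.

\bibitem[Yao et~al.(2023)]{ysly23}
Z.~Yao, J.~Su, B.~Li, and S.-T. Yau. Manifold fitting. arXiv:2304.07680, 2023.

\end{thebibliography}

\end{document}
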